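\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setting}[theorem]{Basic setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tilG}{\widetilde{G}}
\newcommand{\tilH}{\widetilde{H}}
\newcommand{\tilg}{\widetilde{\mathfrak{g}}}
\newcommand{\tilh}{\widetilde{\mathfrak{h}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
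\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Spherical spaces with overgroups via principal symbols]{Invariant differential operators on spherical spaces with overgroups: a proof by principal symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a compact homogeneous space with spherical complexification, on which a larger simple group $\tilG$ acts. A theorem of Kassel and Kobayashi describes when the algebra $\D_G(X)$ of invariant differential operators is generated by two of three natural subalgebras. We give a short proof that uses principal symbols and no branching laws. Spheres and projective spaces are treated by comparing quadratic forms, and the families of unbounded rank by one determinant identity. We also correct the list of exceptions: $\D_{\tilG}(X)$ and the center of $U(\g_\C)$ generate $\D_G(X)$ if and only if $\g$ is not of the form $\su(N)$.
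\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/H$ be a homogeneous space of a compact connected Lie group, and $\D_G(X)$ its algebra of invariant differential operators. The complexification $X_\C$ is called $G_\C$-\emph{spherical} if it contains an open orbit of a Borel subgroup. In that case $\D_G(X)$ is a polynomial algebra \cite{kno94}, and one may look for generators in the centers of enveloping algebras. Here are two situations in which they can be found.
\begin{enumerate}
\item For a classical symmetric space, the center $Z(\g_\C)$ of $U(\g_\C)$ is enough (Helgason \cite{hel92}).
\item When a larger simple group acts on $X$, there are three centers at hand, and in general two of them are enough (Kassel--Kobayashi \cite{kk19}).
\end{enumerate}
The purpose of this paper is to give an elementary proof of the second result.

\begin{setting}\label{setting}
Let $\tilG$ be a compact connected simple Lie group. Let $G$ and $\tilH$ be proper closed connected subgroups, put $X=\tilG/\tilH$, and assume that $X_\C$ is $G_\C$-spherical.
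\end{setting}

The open $G_\C$-orbit meets $X$, so $G$ has an orbit in $X$ that is both open and closed. Hence $X=G/H$ with $H=G\cap\tilH$. The group $H$ need not be connected.

\subsection{The three subalgebras}

We write $\dd\ell$ and $\dd r$ for differentiation from the left and from the right. The algebra $\D_G(X)$ contains $\D_{\tilG}(X)$ and $\dd\ell(Z(\g_\C))$. If $K$ is a connected subgroup with $H\subset K\subset G$, then $Z(\kk_\C)\subset U(\g_\C)^H$, so it also contains $\dd r(Z(\kk_\C))$.

\begin{theorem}\label{thm:main}
In the setting \ref{setting}, if $\h$ is a maximal proper subalgebra of $\g$, then
\[ \D_G(X)=\D_{\tilG}(X)=\dd\ell(Z(\g_\C)). \]
Otherwise $H$ lies in exactly one maximal connected proper subgroup $K$ of $G$, and
\begin{enumerate}
\item $\D_{\tilG}(X)$ and $\dd r(Z(\kk_\C))$ generate $\D_G(X)$;
\item $\dd\ell(Z(\g_\C))$ and $\dd r(Z(\kk_\C))$ generate $\D_G(X)$;
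\item $\D_{\tilG}(X)$ and $\dd\ell(Z(\g_\C))$ generate $\D_G(X)$ if and only if $\g$ is not isomorphic to any $\su(N)$.
\end{enumerate}
\end{theorem}

The possible triples are listed in Table~\ref{table}. Those with $\g\simeq\su(N)$ are (A2), (A8) and (B3).

\begin{table}[ht]
\centering\scriptsize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\tilG/\tilH$ & $G$ & $H_0$ & $K$ & in \cite{kk19}\\
\hline
(A1) & $\SO(2n+2)/\SO(2n+1)$ & $\U(n+1)$ & $\U(n)$ & $\U(n)\times\U(1)$ & (i), (xiii)\\
(A2) & $\SO(2n+2)/\SO(2n+1)$ & $\SU(n+1)$ & $\SU(n)$ & $\U(n)$ & (i)$'$, (xiii)$'$\\
(A3) & $\SO(4n+4)/\SO(4n+3)$ & $\Sp(n+1)\cdot L$ & $\Sp(n)\cdot L$ & $\Sp(n)\cdot\Sp(1)\cdot L$ & (v), (v)$'$, (vii)\\
(A4) & $\SU(2n+2)/\U(2n+1)$ & $\Sp(n+1)$ & $\Sp(n)\times\U(1)$ & $\Sp(n)\times\Sp(1)$ & (iii)\\
(A5) & $\SO(16)/\SO(15)$ & $\Spin(9)$ & $\Spin(7)$ & $\Spin(8)$ & (vi)\\
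(A6) & $\SO(8)/\SO(7)$ & $\Spin(7)$ & $G_2$ & $G_2$ & (xi), (xii)\\
(A7) & $\SO(7)/\SO(6)$ & $G_2$ & $\SU(3)$ & $\SU(3)$ & (x)\\
(A8) & $\Spin(7)/G_2$ & $\SU(4)$ & $\SU(3)$ & $\U(3)$ & (ix)\\
(A9) & $\Spin(7)/G_2$ & $\Sp(2)\cdot\U(1)$ & $\Sp(1)\cdot\U(1)$ & $\Sp(1)\cdot\Sp(1)\cdot\U(1)$ & (viii)\\
\hline
(B1) & $\SO(2n+2)/\U(n+1)$ & $\SO(2n+1)$ & $\U(n)$ & $\SO(2n)$ & (ii), (xiv)\\
(B2) & $\SU(2n+2)/\Sp(n+1)$ & $\U(2n+1)$ & $\Sp(n)\times\U(1)$ & $\U(2n)\times\U(1)$ & (iv)\\
(B3) & $\SU(2n+2)/\Sp(n+1)$ & $\SU(2n+1)$ & $\Sp(n)$ & $\U(2n)$ & --\\
\hline
\end{tabular}
\medskip
\caption{The triples of the setting \ref{setting}, up to local isomorphism. Here $L=\U(1)$ or $\Sp(1)$; we take $n\geq2$ in (A1), (A2), (B1) and $n\geq1$ elsewhere.}
\label{table}
\end{table}

\begin{remark}
Theorem~\ref{thm:main} is \cite[Th.\,1.3]{kk19} with one necessary correction. There the only exception allowed in (3) is case (ix), our (A8). We show in Section~\ref{sec:fail} that (3) also fails in their cases (i)$'$ and (xiii)$'$, and in the family (B3), which satisfies their hypotheses but is absent from their table. In fact (ix) and (xiii)$'$ are the same $\SO(6)$-space $\R\mathbb{P}^7$ with the same Laplacian, so they must behave alike. Every other assertion of their theorem is proved here unchanged. We use the numbering of the arXiv version, and read $\tilH=\SO(2n+1)$ in line (i)$'$, as in \cite[\S\,6.1]{kk19}.
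\end{remark}

\subsection{Method and earlier work}

The proof in \cite{kk19} goes through the table line by line. It determines the branching laws for $\tilG\downarrow G$ and $G\downarrow K$, computes the eigenvalues of the operators to obtain relations and algebraic independence, and deduces generation from the Hilbert series of $\operatorname{gr}\D_G(X)$. Disconnected $H$ requires a further analysis of the coverings of $\SO(4N)$.

Our observation is that generation can be seen directly on principal symbols, where only two computations are needed. In the cases (A), the symbols are generated by forms of degree at most two. In the cases (B), the three subalgebras correspond to three characteristic polynomials of the shape
\[ a,\qquad a\,s,\qquad a\,s^2, \]
and any two of these determine $a$ and $s$. The uniqueness of $K$ then follows formally. Besides textbook facts, we use Onishchik's list of factorizations, as \cite{kk19} does, and Weyl's first fundamental theorem. No result of \cite{kk19} is used. That paper also obtains exact relations between the operators and transfer maps between eigenvalues; these are separate theorems, which we do not reprove.

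Several ingredients have earlier sources. Relations between Casimir operators in the rank-one cases go back to Kobayashi \cite{kob94}; see also Schlichtkrull--Trapa--Vogan \cite{stv18}. Mehdi--Olbrich \cite{mo26} derive such relations from the principal angles between two subalgebras, which is close to our Section~\ref{subsec:A}. Invariant polynomials along a chain of subalgebras are the basis of Thimm's method \cite{thi81}; see \cite{jov11} for invariant polynomials on cotangent bundles of spheres. The invariants of Lemma~\ref{lem:inv} appear in Fischer--Ricci--Yakimova \cite[Th.\,7.5]{fry12}, and we derive them by Procesi's argument \cite{pro76}. Lemma~\ref{lem:det} is an instance of the Desnanot--Jacobi identity, and is the top-order part of the relations in \cite[\S\S\,6.2, 6.4]{kk19}.

\subsection{Organization of the paper}

Section~\ref{sec:facts} recalls the standard material. Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to three propositions, which are proved in Sections \ref{sec:K}, \ref{sec:symbols} and~\ref{sec:fail}.

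\subsection*{Notation}

Lie algebras are denoted by German letters, $H_0$ is the identity component of $H$, and $o$ is the base point. We fix an invariant inner product on $\tilg$ and write $\xi_\lie$ for the orthogonal projection of $\xi$ to a subspace $\lie$. The universal coverings of $X$ and $\tilG$ are $X^\bullet$ and $\tilG^\bullet$. Thus $X=X^\bullet/\Gamma$ for a central subgroup $\Gamma$ of $\tilG^\bullet$. The spaces in Table~\ref{table} are the spaces $X^\bullet$.

\section{Basic facts}\label{sec:facts}

\subsection{Principal symbols}

Identify $\p:=\tilh^\perp$ with $T_oX$ and with $T_o^*X$, and let
\[ I:=\C[\p]^{H_0} \]
be the algebra of complex-valued $H_0$-invariant polynomials on $\p$. For a subalgebra $\lie\supset\h$ of $\tilg$, let $I(\lie)\subset I$ be the graded subalgebra of functions $\xi\mapsto f(\xi_\lie)$, where $f$ is an $\operatorname{ad}(\lie)$-invariant polynomial on $\lie$. These algebras do not change under coverings.

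We attach $I(\tilg)$ to $\D_{\tilG}(X)$ and $I(\g)$ to $\dd\ell(Z(\g_\C))$. If $K$ is connected and $H\subset K\subset G$, we attach $I(\kk)$ to $\dd r(Z(\kk_\C))$.

\begin{lemma}\label{lem:symbol}
If some of these three subalgebras of $I$ generate $I$, then the corresponding subalgebras of $\D_G(X)$ generate $\D_G(X)$.
\end{lemma}

\begin{proof}
An invariant polynomial $f$ on $\lie$, homogeneous of degree $d$, symmetrizes to an element of $Z(\lie_\C)$. This element acts by an operator of order $\leq d$ whose symbol of degree $d$ at $o$ is $\pm f(\xi_\lie)$. Now let $D\in\D_G(X)$ have order $d$. Its symbol at $o$ lies in $I$. By assumption it is also the symbol at $o$ of an operator $D'$ of order $d$ in the algebra generated by the chosen subalgebras. The symbol of degree $d$ of $D-D'$ vanishes at $o$, hence everywhere by invariance. We conclude by induction on $d$.
\end{proof}

\subsection{The list of triples}

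\begin{fact}[{Onishchik \cite[Th.\,4.1]{oni62}; see also \cite{oni69}, \cite[\S\,6]{kol}}]\label{fact:oni}
Up to isomorphism and the order of the summands, the decompositions of a compact simple Lie algebra as a sum of two proper subalgebras are as follows. The intersection of the summands is shown on the right.
\[
\begin{array}{r@{\;=\;}l@{\qquad}l@{\qquad}l}
\su(2n+2) & \ssp(n+1)+(\su(2n+1)\oplus\z) & \ssp(n)\oplus\z & (n\geq1)\\
\so(2n+2) & \so(2n+1)+(\su(n+1)\oplus\z) & \su(n)\oplus\z & (n\geq2)\\
\so(4n+4) & \so(4n+3)+(\ssp(n+1)\oplus\z) & \ssp(n)\oplus\z & (n\geq1)\\
\so(16) & \so(15)+\spin(9) & \spin(7) &\\
\so(8) & \so(7)+\spin(7) & \g_2 &\\
\so(7) & \g_2+\so(6) & \su(3) &\\
\so(7) & \g_2+(\so(5)\oplus\z) & \su(2)\oplus\z &
\end{array}
\]
Here $\z$ is $0$ or $\mathfrak{u}(1)$, and in the third line it may also be $\ssp(1)$.
\end{fact}

\begin{lemma}\label{lem:list}
Every triple in the setting \ref{setting} is locally isomorphic to one in Table~\ref{table}.
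\end{lemma}

\begin{proof}
We have $\tilg=\g+\tilh$, and $\g$ may be either summand in Fact~\ref{fact:oni}. In the fifth line the two choices are exchanged by an automorphism of $\so(8)$. Sphericity forces $\dim\h$ to be at least the number of positive roots of $\g$. This excludes the following pairs $(\g,\h)$:
\[
\begin{gathered}
(\so(2n+1),\su(n)),\qquad (\so(4n+3),\ssp(n)\oplus\z),\qquad (\so(15),\spin(7)),\\
(\g_2,\su(2)\oplus\z),\qquad (\so(5),\su(2)).
\end{gathered}
\]
The pair $(\ssp(n+1),\ssp(n))$ is excluded too. Indeed, $\C^{2n+2}$ occurs twice in the linear functions on $\Sph^{4n+3}$, and the ratio of two independent highest weight vectors is nonconstant and invariant under a Borel subgroup. What remains is Table~\ref{table}.
\end{proof}

From now on $K$ denotes the connected subgroup of $G$ whose Lie algebra is given by Table~\ref{table}. In each case there is a simple ideal $\g_1$ such that
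\begin{equation}\label{eq:g1}
\g=\g_1\oplus\z,\qquad \z\subset\kk,\qquad \g_1+\h=\g .
\end{equation}
The last equality holds because $\z=0$ is allowed in Fact~\ref{fact:oni}.

\subsection{The first fundamental theorem}

The next statement becomes, after complexification, Weyl's theorem for $\mathrm{GL}(n,\C)$ and $\Sp(n,\C)$; see \cite[\S\S\,5.2--5.3]{gw09}.

\begin{fact}\label{fact:fft}
Let $\E=\C$ or $\HH$. Regard $W=\E^n$ as a real vector space with inner product $(\cdot,\cdot)$, and let $M=\U(n)$ or $\Sp(n)$ be its group of $\E$-linear isometries. Every $M$-invariant $\R$-multilinear form on $W$ is a linear combination of products of forms $(x_i,\epsilon x_j)$ with $\epsilon\in\E$.
\end{fact}

\section{Strategy for the proof of Theorem~\ref{thm:main}}\label{sec:strategy}

We shall establish the following for the triples of Table~\ref{table} and all triples locally isomorphic to them.

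\begin{proposition}\label{prop:gen}
The algebra $I$ is generated by $I(\tilg)$ and $I(\kk)$, and also by $I(\g)$ and $I(\kk)$. Outside the cases \textup{(A2), (A8), (B3)} it is also generated by $I(\tilg)$ and $I(\g)$.
\end{proposition}

\begin{proposition}\label{prop:K}
\textup{(1)} Every proper subalgebra of $\g$ containing $\h$ is contained in $\kk$.

\textup{(2)} If $\kk\neq\h$, then $H\subset K$.
\end{proposition}

\begin{proposition}\label{prop:fail}
In the cases \textup{(A2), (A8), (B3)}, some $G$-invariant vector field on $X$ lies outside the algebra generated by $\D_{\tilG}(X)$ and $\dd\ell(Z(\g_\C))$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:list} places us in Table~\ref{table}. By Proposition~\ref{prop:K}.(1), $\h$ is maximal exactly when $\kk=\h$. In that case $I(\kk)=\C$, so $I=I(\tilg)=I(\g)$ by Proposition~\ref{prop:gen}, and Lemma~\ref{lem:symbol} gives the first assertion.

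If $\kk\neq\h$, then $K$ is the unique maximal connected proper subgroup containing $H$, by Proposition~\ref{prop:K}. Proposition~\ref{prop:gen} and Lemma~\ref{lem:symbol} give (1), (2) and the ``if'' part of (3). The ``only if'' part is Proposition~\ref{prop:fail}.
\end{proof}

\section{The subgroup $K$ and disconnected isotropy}\label{sec:K}

In this section we prove Proposition~\ref{prop:K}. Part (1) uses Proposition~\ref{prop:gen}, whose proof in Section~\ref{sec:symbols} is independent of the present section.

\begin{proof}[Proof of Proposition~\ref{prop:K}.(1)]
Let $\m\supset\q$ be the orthogonal complements of $\h$ and $\kk$ in $\g$. Since $\tilg=\g+\tilh$, the map $\xi\mapsto\xi_\g$ is an $H_0$-isomorphism from $\p$ onto $\m$.

As $\tilg$ is simple, $I(\tilg)$ contains no nonzero linear form, and its quadratic part is spanned by $|\xi|^2$. By Proposition~\ref{prop:gen}, the invariant quadratic forms that depend only on $\xi_\kk$ therefore have codimension at most one among all invariant quadratic forms. The form $|\xi_\q|^2$ is not one of them. Hence, for any subalgebra $\lie$ with $\h\subset\lie\subset\g$, there are a constant $\alpha$ and a quadratic form $f$ such that
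\[ |\eta_\lie|^2=\alpha\,|\eta_\q|^2+f(\eta_\kk)\qquad(\eta\in\m). \]
The projection to $\lie$ preserves $\m$, so polarizing gives $\eta_\lie=\alpha\eta$ for all $\eta\in\q$.

If $\alpha=0$, then $\lie\subset\kk$. If $\alpha\neq0$, then $\lie$ contains $\q$. The subalgebra generated by $\q$ is normalized by $\kk$, so it is a nonzero ideal of $\g$. By \eqref{eq:g1} this ideal is $\g_1$, and $\lie\supset\g_1+\h=\g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}.(2)]
Let $G^\bullet,K^\bullet\subset\tilG^\bullet$ be the connected subgroups with Lie algebras $\g,\kk$. The stabilizer of $o\in X^\bullet$ in $G^\bullet$ is connected, because $X^\bullet$ is simply connected; so it lies in $K^\bullet$. The group $H$ is the image of $\{g\in G^\bullet: g\cdot o\in\Gamma\cdot o\}$. It thus suffices to check that $\zeta\cdot o\in K^\bullet\cdot o$ for every central element $\zeta$ of $\tilG^\bullet$.

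If $X^\bullet$ is a sphere, then $\zeta$ acts by $\pm1$, and $K^\bullet\cdot o$ is a great subsphere of positive dimension. In (A4) and (B1), the group $\tilH$ has maximal rank, so $\zeta$ fixes $o$. In (B2) and (B3), $\zeta$ is a scalar with $\zeta^{2n+2}=1$, and
\[ \zeta=\diag(\zeta I_{2n},\zeta^2,1)\cdot\diag(I_{2n},\zeta^{-1},\zeta)\ \in\ K^\bullet\cdot\Sp(n+1). \qedhere \]
\end{proof}

\section{Explicit generators for the algebra of symbols}\label{sec:symbols}

We now prove Proposition~\ref{prop:gen}. It depends only on the Lie algebras, so we use the groups of Table~\ref{table}.

\subsection{The cases (A): spheres and projective spaces}\label{subsec:A}

Here $\tilH$ is irreducible on $\p$. After rescaling, $|\xi|^2\in I(\tilg)$ is the round or the Fubini--Study metric at $o$, and we shall use nothing else about $\tilG$. In (A8) and (A9) the group $G$ acts on $\Sph^7$ as it does in (A2) with $n=3$ and in (A3) with $n=1$, $L=\U(1)$. These two cases therefore need no separate treatment.

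The orbit $K\cdot o$ is a fiber of a Hopf fibration, or a point in (A6) and (A7). Write $\xi=(c,u,v)$, where $v$ is normal to this orbit, $c$ is the coordinate on the line fixed by $H_0$ if there is one, and $u$ is the remaining component. The isotropy representations are the following standard ones (see \cite{zil82}).
\[
\begin{array}{c|ccccccc}
 & \text{(A1), (A2)} & \text{(A3)},\,L=\U(1) & \text{(A3)},\,L=\Sp(1) & \text{(A4)} & \text{(A5)} & \text{(A6)} & \text{(A7)}\\
\hline
c & \R & \R & - & - & - & - & -\\
u & - & \R^2 & \R^3 & \R^2 & \R^7 & - & -\\
v & \C^n & \HH^n & \HH^n & \HH^n & \R^8 & \R^7 & \R^6
\end{array}
\]
The group $H_0$ is transitive on each sphere $|v|=\mathrm{const}$, and the stabilizer of $v$ is transitive on each sphere $|u|=\mathrm{const}$. In (A5) this is because the stabilizer of $v\neq0$ in $\Spin(7)$ is $G_2$. Omitting absent variables, we get
\[ I=\C[\,c,\,|u|^2,\,|v|^2\,]. \]

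\begin{proof}[Proof of Proposition~\ref{prop:gen} in the cases (A)]
When $c$ is present, some central element $Z$ of $\kk$ moves $o$. The invariant linear form $\langle Z,\xi\rangle$ is then a nonzero multiple of $c$, so $c\in I(\kk)$. The form $|\xi_\kk|^2\in I(\kk)$ vanishes exactly when $c$ and $u$ do, so $|u|^2\in I(\kk)$ as well. The forms $|\xi|^2\in I(\tilg)$ and $|\xi_\g|^2\in I(\g)$ are positive definite, so each of them involves $|v|^2$. This proves the first two assertions.

For the third we exclude (A2). Then $Z$ can be taken central in $\g$, so $c\in I(\g)$. If $u$ is absent, $c$ and $|\xi|^2$ generate $I$. Otherwise it suffices to find a quadratic form in $I(\g)$ in which $|u|^2$ and $|v|^2$ have different coefficients. We take
\[ Q(\xi)=\sum_i\langle Y_i\cdot o,\xi\rangle^2, \]
where $(Y_i)$ is an orthonormal basis of $\g_1$ for an invariant inner product.

In (A3) and (A4), $\g_1=\ssp(n+1)$ consists of the quaternionic matrices $Y=\left(\begin{smallmatrix}Y'&y\\-y^*&w\end{smallmatrix}\right)$, with $|Y|^2=|Y'|^2+2|y|^2+|w|^2$. Such a matrix sends the last basis vector to $(y,w)$. Hence $Q=c^2+|u|^2+\frac12|v|^2$, without the term $c^2$ when $c$ is absent.

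In (A5), take anticommuting symmetric involutions $\gamma_1,\dots,\gamma_9$ of $\R^{16}$ with $\gamma_9o=o$, and the basis $\gamma_i\gamma_j$ $(i<j)$ of $\spin(9)$. All $36$ vectors $\gamma_i\gamma_jo$ have length one. The $28$ with $j\leq8$ are tangent to $K\cdot o$. The $8$ with $j=9$ lie in the $(-1)$-eigenspace of $\gamma_9$, which is normal to $K\cdot o$. Taking traces on $\R^7$ and $\R^8$ gives $Q=4|u|^2+|v|^2$.
\end{proof}

\subsection{The cases (B): a determinant identity}\label{subsec:B}

Let $\F=\R$ in (B1) and $\F=\C$ in (B2), (B3). On $V=\F^{2n+2}$ fix an isometry $J$ with $J^2=-1$, which is antilinear if $\F=\C$. Then $\tilG$ is $\SO(V)$ or $\SU(V)$, the subgroup $\tilH$ is the centralizer of $J$, and
\[ \p=\{\xi\in\tilg:\ \xi J=-J\xi\}. \]
Choose a unit vector $e$ and write $V=W\oplus\F e\oplus\F Je$ as an orthogonal sum. The group $G$ is the stabilizer of the vector $Je$ in (B1) and (B3), and of the line $\C Je$ in (B2). The group $K$ is the identity component of the stabilizer of $\F e$ in $G$. Finally, $H_0$ contains the group $M$ of isometries of $W$ that commute with $\E:=\F\oplus\F J$. Thus $M=\U(n)$ or $\Sp(n)$, as in Fact~\ref{fact:fft}.

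Let $T$ be a skew-adjoint operator on $V$ or $W$ that anticommutes with $J$. For $\lambda\in\F$ and $k\geq0$, the real transpose of $\lambda JT^k$ is $(-T)^k(-\lambda J)=-\lambda JT^k$. So
\begin{equation}\label{eq:skew}
\lambda JT^k\ \text{ is skew for the real inner product, and }\ T^kx\perp\F Jx\ \text{ for all }x.
\end{equation}
In particular, for $\xi\in\p$ we have $\xi e=v+ce$ with $v\in W$ and $\bar c=-c$. Then $\xi Je=-Jv+cJe$, so
\[
\xi=\begin{pmatrix}A&v&-Jv\\-v^*&c&0\\(Jv)^*&0&c\end{pmatrix},\qquad
A^*=-A,\quad AJ=-JA,\quad \tr A+2c=0 .
\]
Let $B=\left(\begin{smallmatrix}A&v\\-v^*&c\end{smallmatrix}\right)$. Define two power series in $t$, with coefficients in $\C[\p]$ and constant term $1$:
\[ a=\det(1-tA),\qquad s=1-ct+\sum_{k\geq0}(v^*A^kv)\,t^{k+2}. \]

\begin{lemma}\label{lem:det}
We have $\det(1-tB)=a\,s$ and $\det(1-t\xi)=a\,s^2$.
\end{lemma}

\begin{proof}
The Schur complement of $1-tA$ in $1-tB$ is $1-ct+t^2v^*(1-tA)^{-1}v=s$. The Schur complement of $1-tA$ in $1-t\xi$ is a $2\times2$ matrix whose first diagonal entry is $s$. Its off-diagonal entries vanish by \eqref{eq:skew}. Its second diagonal entry is also $s$, since
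\[ (Jv)^*A^kJv=(-1)^k\,\overline{v^*A^kv}=v^*A^kv. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:inv}
The coefficients of $a$ and $s$ generate $\C[\p]^M$.
\end{lemma}

\begin{proof}
The element $\xi$ is determined by $A\in W\otimes_\R W$ and $v\in W$. By averaging over $M$, an invariant of degree $i$ in $A$ and $j$ in $v$ is the value at $A^{\otimes i}\otimes v^{\otimes j}$ of an invariant linear form. By Fact~\ref{fact:fft} it is therefore a polynomial in the contractions $\tr_\R(w)$ and $(v,wv)$, where $w$ is a word in $A$ and elements of $\E$.

Since $A$ commutes with $\F$ and anticommutes with $J$, each word is a sum of terms $\lambda A^k$ and $\lambda JA^k$ with $\lambda\in\F$. Terms of the second kind contribute nothing, by \eqref{eq:skew}. Terms of the first kind contribute constant multiples of $\tr A^k$ and $v^*A^kv$, since both are real for even $k$ and imaginary for odd $k$. By Newton's identities, the $\tr A^k$ are polynomials in the coefficients of $a$.
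\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen} in the cases (B)]
The pair $(\xi_\g,\xi_\kk)$ is $(B,A)$ in (B1), and $(\diag(B,c),\diag(A,c,c))$ in (B2). So by Lemma~\ref{lem:det} the coefficients of
\[ a,\qquad as,\qquad as^2 \]
lie in $I(\kk)$, $I(\g)$ and $I(\tilg)$ respectively. For series with constant term $1$, the coefficients of a quotient or of a square root are polynomials in the given coefficients. Hence the algebra generated by any two of $I(\kk),I(\g),I(\tilg)$ contains the coefficients of $a$ and $s$. By Lemma~\ref{lem:inv} it contains $\C[\p]^M\supset I$.

In (B3) we have instead
\[ \xi_\g=B+\tfrac{c}{2n+1}\,I_{2n+1},\qquad \xi_\kk=\diag(A,c)+\tfrac{c}{2n+1}\,I_{2n+1}. \]
The last diagonal entry of $\xi_\kk$ is a nonzero multiple of $c$, so $c\in I(\kk)$. Thus the coefficients of $a$ still lie in $I(\kk)$, and those of $as$ lie in the algebra generated by $I(\g)$ and $c$. The same argument applies to the two pairs that include $I(\kk)$.
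\end{proof}

\section{The exceptional cases $\g\simeq\su(N)$}\label{sec:fail}

The cases (A2), (A8), (B3) do occur in the setting \ref{setting}, since $\SU(N)/\SU(N-1)$ for $N\geq3$ and $\SU(2n+1)/\Sp(n)$ are spherical \cite{kra79}. Symbols alone cannot show that a pair of subalgebras fails to generate. We use instead two characters of $\D_G(X)$ that the pair does not distinguish.

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
We lift all operators to $X^\bullet$, on which $\SU(N)$ acts, with $N\geq3$. In (A8), the space $X$ is $\Sph^7$ or $\R\mathbb{P}^7$. Every $\Spin(7)$-invariant operator on $\Sph^7$ is $\SO(8)$-invariant, by Proposition~\ref{prop:gen} and Lemma~\ref{lem:symbol} applied to (A6). So (A8) reduces to (A2) with $N=4$.

In (A2) and (B3), the centralizer of $G$ in $\tilG$ contains a circle. Its generator defines a vector field $E\in\D_G(X)$. We choose two nonzero regular functions $f_1,f_2$ on $X^\bullet$ with the following properties:
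\begin{itemize}
\item each is a highest weight vector for $\SU(N)$, of a fundamental weight;
\item they are translates of one another under $\tilG^\bullet$;
\item they are eigenfunctions of $E$ with different eigenvalues.
\end{itemize}
In (A2), where $X^\bullet\subset\C^N$, take $f_1=\bar z_1$ and $f_2=z_N$. Their weights are $\varpi_1$ and $\varpi_{N-1}$, and the circle of scalars acts on them with weights $1$ and $-1$.

In (B3), let $\omega$ be the symplectic form on $\C^{N+1}$ preserved by $\tilH$, and let $e_1,\dots,e_{N+1}$ be an orthonormal basis with $e_{N+1}$ fixed by $G$. The functions $f_{ij}(g\tilH)=\omega(g^{-1}e_i,g^{-1}e_j)$ transform like the vectors $e_i\wedge e_j$. Take $f_1=f_{1,N+1}$ and $f_2=f_{1,2}$. Their weights are $\varpi_1$ and $\varpi_2$, and the circle $\diag(e^{i\theta}I_N,e^{-iN\theta})$ acts on them with weights $1-N$ and $2$.

Put $F_i=f_i^{-N}$. For $D\in\D_G(X)$, the quotient $(DF_i)/F_i$ is a rational function on $X^\bullet_\C$ invariant under a Borel subgroup of $\mathrm{SL}(N,\C)$. By sphericity it is a constant $\chi_i(D)$. This defines two characters $\chi_1,\chi_2$ of $\D_G(X)$, and $\chi_1(E)\neq\chi_2(E)$.

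These characters agree on $\D_{\tilG}(X)$, because $F_2$ is a translate of $F_1$. They also agree on $\dd\ell(Z(\g_\C))$. Indeed, $F_i$ is a highest weight vector of weight $-N\varpi_p$ for some $p$, so its infinitesimal character is $\rho-N\varpi_p$. Modulo $(1,\dots,1)$ we have $\rho=(N-1,\dots,1,0)$ and
\[ \rho-N\varpi_p=(-1,\dots,-p,\ N-p-1,\dots,1,0). \]
The entries are $N$ consecutive integers, so this weight is conjugate to $\rho$ under the Weyl group, whatever $p$ is. Hence $\chi_1=\chi_2$ on the algebra generated by $\D_{\tilG}(X)$ and $\dd\ell(Z(\g_\C))$, and that algebra cannot contain $E$.
\end{proof}

\end{document}
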